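\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\inv}{inv}

\title[A state sum proof of zero stability]{A state sum proof of zero stability for the one-row colored $\mathfrak{sl}_3$-Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yuasa proved that the one-row colored $\fsl_3$-Jones polynomials of an anti-parallel $B$-adequate link are zero stable. We give a short proof of this theorem. We draw one component as a vertical line and the others as rectangles. In this position all normalized weights of the vertex model are power series in $q^{1/2}$, and the state sum stabilizes term by term. The proof needs no two-row clasps and no degree estimates for webs. It also allows different colors on different components.
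\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coloring every component of an oriented link $L$ by the $n$th symmetric power of the vector representation of $\fsl_3$ gives the one-row colored $\fsl_3$-Jones polynomial $J_{L,n}(q)$. This paper concerns its lowest coefficients as $n$ grows. For $\fsl_2$, Dasbach and Lin~\cite{DL06} observed that these coefficients stabilize for alternating knots. Their conjecture that all of them do was proved by Armond~\cite{Arm13} for adequate links, using skein theory, and by Garoufalidis and L\^e~\cite{GL15} for alternating links, using an $R$-matrix state sum.

\begin{dfn}
For a nonzero Laurent series $f$, let $\hat f=\pm q^{-d}f$ be the power series with positive constant term. The sequence $\{\hat J_{L,n}\}_n$ is \emph{zero stable} if there is $\Phi_L\in\bZ[[q]]$, called the \emph{tail}, with $\Phi_L-\hat J_{L,n}\in q^{n+1}\bZ[[q]]$ for all $n\geq1$.
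\end{dfn}

Less is known in higher rank. Garoufalidis and Vuong~\cite{GV17} treated torus knots for Lie algebras of rank two, and Berry, Guo, Higgins, Perez and Zaslow~\cite{BGHPZ26} recently obtained tails for the colored HOMFLY-PT polynomials of rational knots. Our aim is a simpler proof of the following theorem of Yuasa. The class of links is recalled in Definition~\ref{dfn:link}.

\begin{introthm}[Yuasa~\cite{Yua25}]\label{thm:main}
For every anti-parallel $B$-adequate link $L$, the sequence $\{\hat J_{L,n}\}_n$ is zero stable.
\end{introthm}

The proof in~\cite{Yua25}, the only earlier one we know, adapts Armond's method. It bounds the degrees of trivalent webs, expands the twist regions in two-row clasps, and removes strands from these clasps by a new recursion formula. We replace all three steps by one estimate on a state sum. This gives a little more. Let $J_{L,\bn}$ be the invariant with the colors $\bn=(n_1,\dots,n_c)$ on the $c$ components of $L$.

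\begin{introthm}\label{thm:multi}
Let $L$ be an anti-parallel $B$-adequate link. For all $\bn\in\bZ_{\geq0}^c$ we have $\hat J_{L,\bn}\in 1+q\bZ[[q]]$. Increasing one color $n_k$ changes $\hat J_{L,\bn}$ by an element of $q^{n_k+1}\bZ[[q]]$.
\end{introthm}

The idea is as follows. Cut open a component of color $a$, and put the highest weight vector at both ends. A state that moves $m$ steps away from the ground state has to come back, and each step costs a factor $q^{1/2}$. So its weight is $q^m$ times a power series, and explicit formulas show that this series does not change modulo $q^{a+1-m}$ when $a$ increases.

Several ingredients come from earlier work. Armond and Yuasa also change one circle at a time, although in crossingless networks. State sums were applied to $\fsl_2$ tails in~\cite{AD11,GL15}. Lemma~\ref{lem:straight} is a version, for nested circles, of the visibility representations of planar graphs~\cite{RoT86,TT86}. The skein identity~\eqref{eq:encircle} is a simple instance of twist formulas such as those in~\cite{Yua17}. We prove everything we use, apart from the standard facts about clasps and the vertex model stated in Section~\ref{sec:pre}.

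Section~\ref{sec:pre} fixes conventions and gives two formulas for full twists. Section~\ref{sec:rect} puts the link in rectangular position. Section~\ref{sec:stab} estimates the state sum and proves both theorems. Appendix~\ref{app} computes the one matrix that we need.

\section{$\fsl_3$-clasps and the vertex model}\label{sec:pre}

Put $v=q^{1/2}$, $[n]=(v^n-v^{-n})/(v-v^{-1})$ and $\cO=\bZ[[v]]$. We write $f\equiv g\pmod{q^r}$ if $f-g\in q^r\cO$. Tangles have the blackboard framing and are read from bottom to top.

We use Kuperberg's skein theory~\cite{Kup96} with the conventions of~\cite{Yua25}. The positive and negative crossings are $X_\pm=q^{\pm1/3}X_0-q^{\mp1/6}H$, where $X_0$ is the oriented smoothing and $H$ is the web with two trivalent vertices. The value of a link diagram is determined by
\begin{equation}\label{eq:skein}
q^{1/6}X_+-q^{-1/6}X_-=(v-v^{-1})X_0,\qquad
\text{positive curl}=q^{4/3},\qquad \text{loop}=[3].
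\end{equation}

A \emph{negative half twist} of two vertical strands is the crossing whose upper strand joins the lower right to the upper left. We normalize it as follows.
\begin{itemize}
\item For parallel strands it is a negative crossing, and we put $\sigma=q^{1/3}X_-=1-vH$.
\item For anti-parallel strands it is a positive crossing, and we put $\tau=q^{1/6}X_+$.
\end{itemize}
A subscript $k$ indicates that the $k$th and $(k+1)$st strands are involved.

The \emph{one-row clasp} $P_a$ on $a$ parallel strands is defined by $P_0=1$, $P_1=1$ and
\begin{equation}\label{eq:clasp}
P_{a+1}=P_a-\frac{[a]}{[a+1]}P_aH_aP_a=P_a-\frac{1-q^a}{1-q^{a+1}}P_a(1-\sigma_a)P_a .
\end{equation}
Thus $P_a$ is a $\bZ[[q]]$-linear combination of words in the $\sigma_k$, and it slides along a cable. We use the following standard properties~\cite{Kup96,OY97}.
\begin{enumerate}
\item[(C1)] $P_a^2=P_a$ and $\sigma_kP_a=P_a\sigma_k=P_a$.
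\item[(C2)] $P_aBP_a$ is a scalar multiple of $P_a$ for every tangle $B$ (Schur's lemma). The closure of $P_a$ is $[a+1][a+2]/[2]$.
\end{enumerate}

\begin{dfn}
$J_{L,\bn}$ is the value of the diagram obtained by replacing the $k$th component of $L$ by $n_k$ parallel strands carrying the clasp $P_{n_k}$. We put $J_{L,n}=J_{L,(n,\dots,n)}$. A change of framing multiplies $J_{L,\bn}$ by a power of $q^{1/3}$, so it does not affect $\hat J_{L,\bn}$.
\end{dfn}

Let $V$ be the vector space over $\mathbb{Q}((q^{1/6}))$ with basis $e_1,e_2,e_3$, and let $e_1^*,e_2^*,e_3^*$ be a basis of $V^*$ indexed in the same way. We call the index the \emph{spin}.

\begin{thm}[The vertex model~\cite{Tur90,ReT90}]\label{thm:model}
There is a monoidal functor on framed oriented tangles which satisfies~\eqref{eq:skein}, assigns $V$ to an upward strand and $V^*$ to a downward strand, and has the following values. On upward strands, for $i<j$,
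\begin{gather*}
\sigma(e_i\otimes e_j)=(1-q)\,e_i\otimes e_j+v\,e_j\otimes e_i,\qquad
\sigma(e_j\otimes e_i)=v\,e_i\otimes e_j,
\end{gather*}
and $\sigma$ fixes every $e_i\otimes e_i$. A cup or cap has equal spins $i$ at its ends. Its matrix entry is $v^{2-i}$ if it turns clockwise and $v^{i-2}$ if it turns counterclockwise.
\end{thm}

So $\sigma$ has entries in $\cO$ and only permutes spins. The same holds for $P_a$, by~\eqref{eq:clasp}. It also holds for $\sigma$ on downward strands, because the weights of the cups and caps that rotate it cancel.

By (C1) and~\eqref{eq:clasp}, the image $V_a\subset V^{\otimes a}$ of $P_a$ is the space fixed by all the $\sigma_k$. It has the basis
\[
u_\alpha=\sum_w v^{\inv(w)}e_{w_1}\otimes\dots\otimes e_{w_a}
\qquad(\alpha\in\bZ_{\geq0}^3,\ \alpha_1+\alpha_2+\alpha_3=a),
\]
where $w$ runs over the words with $\alpha_i$ letters equal to $i$, and $\inv(w)$ is the number of inversions. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\bZ^3$.

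Let $T_{a,b}$ be the negative full twist of a cable of $a$ strands with an oppositely oriented cable of $b$ strands. It is a product of $2ab$ crossings $\tau$. Write $T_a=T_{a,1}$. If the cable points upward, then $T_a$ acts on $V_a\otimes V^*$ or on $V^*\otimes V_a$, depending on the side on which the downward strand lies.

\begin{lem}\label{lem:T}
The entry of $T_a$ from $(u_\alpha,e_i^*)$ to $(u_{\alpha'},e_j^*)$ vanishes unless $\alpha'=\alpha-\epsilon_i+\epsilon_j$, and then it equals
\begin{equation}\label{eq:T}
\delta_{ij}-v^{\,g_i(\alpha)+g_j(\alpha')}\,(1-q^{\alpha'_j}).
\end{equation}
Here $g_i(\alpha)=\sum_{k>i}(\alpha_k+1)$ if the downward strand is on the right, and $g_i(\alpha)=\sum_{k<i}(\alpha_k+1)$ if it is on the left. In particular, every entry lies in $\cO$, and the entries with $i\neq j$ lie in $v\cO$.
\end{lem}

The proof is in Appendix~\ref{app}. The next lemma reduces $T_{a,b}$ to $T_a$.

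\begin{lem}\label{lem:braid}
Let $\sigma_1,\dots,\sigma_{b-1}$ act on the cable of $b$ strands, numbered from the strand nearest the other cable, and let $\Delta_b^2=(\sigma_1\cdots\sigma_{b-1})^b$ be its full twist. Then
\[
T_{a,b}\,\Delta_b^2=(T_a\,\sigma_1\cdots\sigma_{b-1})^b .
\]
\end{lem}

\begin{proof}
This is a classical braid identity. Regard the cable of $a$ strands as one thick strand. In the braid group with generators $s_0,\dots,s_{b-1}$, the element $\delta=s_0\cdots s_{b-1}$ satisfies $\delta s_k=s_{k+1}\delta$ for $k\leq b-2$. Hence $(s_0\delta)^b=s_0s_1\cdots s_{b-1}\delta^b=\delta^{b+1}$, which is the full twist $T_{a,b}\Delta_b^2$ of all $b+1$ strands. Both sides contain the same numbers of $\sigma$'s and of $\tau$'s, so the normalizations agree.
\end{proof}

\section{Rectangular diagrams}\label{sec:rect}

\begin{dfn}\label{dfn:link}
Take disjoint oriented circles $C_1,\dots,C_c$ in the plane, possibly nested, and disjoint arcs, called \emph{chords}, which meet the circles only at their ends. Assume that each chord joins two different circles, and that these are anti-parallel across it. Replace each chord by a negative full twist of the two strands that it joins. The result is an \emph{anti-parallel $B$-adequate link}.
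\end{dfn}

This is the class considered in~\cite{Yua25}: a twist region with $2l$ crossings is a family of $l$ parallel chords, and adequacy says that no chord has both ends on one circle. Note that the components of the link are the circles $C_k$.

Call the two vertical sides of a rectangle $R$ its \emph{walls}. A \emph{system} in $R$ consists of disjoint circles in the interior and disjoint chords with ends on the circles or the walls, such that no chord has both ends on one circle or on one wall. To \emph{straighten} it is to apply a homeomorphism of $R$, preserving each side, after which the circles are rectangles with horizontal and vertical sides and the chords are horizontal. We work piecewise linearly.

\begin{lem}\label{lem:straight}
Every system can be straightened.
\end{lem}

\begin{proof}
First note that two straightened systems can be glued along a wall by any increasing identification, since a reparametrization $(x,y)\mapsto(x,f(y))$ keeps a system straight.

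We use induction on the number of circles. If there are none, then all chords run from wall to wall and the claim is clear. Otherwise we may assume that some chord joins the left wall $W$ to a circle $C$. Indeed, we can add such a chord. Cut $R$ along the wall-to-wall chords, and in a piece containing a circle walk from $W$ toward that circle. If we meet a chord before meeting any circle, we walk alongside it to a circle.

Let $p$ and $p'$ be the lowest and the highest chord from $W$ to $C$, possibly equal. Draw an arc $\gamma_1$ from the bottom of $R$ to the top, as in Figure~\ref{fig:cut}. It rises next to $W$, runs just below $p$, follows the side of $C$ facing $W$, returns just above $p'$, and rises next to $W$ again. Let $\gamma_2$ run parallel to $\gamma_1$ on its right, except that it follows the other side of $C$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\draw[gray] (0,0) rectangle (8,5);
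\draw[very thick] (0,0)--(0,5) (8,0)--(8,5);
\draw[thick] (2.5,1.3) rectangle (4.5,3.7);
\draw[thick] (1.25,2.4) circle (.25);
\draw[thick] (3.5,2.8) circle (.3);
\draw[thick] (6.5,2.2) circle (.7);
\draw[red] (0,1.9)--(2.5,1.9) (0,3.1)--(2.5,3.1) (0,2.4)--(1,2.4)
  (1.5,2.4)--(2.5,2.4) (2.5,2.8)--(3.2,2.8) (3.8,2.8)--(4.5,2.8)
  (4.5,2.2)--(5.8,2.2);
\draw[red,rounded corners] (0,4.4)--(6.5,4.4)--(6.5,2.9);
\draw[blue,dashed,very thick]
  (.25,0)--(.25,1.6)--(2.5,1.6)--(2.5,3.4)--(.25,3.4)--(.25,5);
\draw[blue,dashed,very thick]
  (.55,0)--(.55,1.3)--(4.5,1.3)--(4.5,3.7)--(.55,3.7)--(.55,5);
\node[left] at (0,1.9) {$p$};
\node[left] at (0,3.1) {$p'$};
\node[left] at (0,.6) {$W$};
\node[below] at (.15,0) {$\gamma_1$};
\node[below] at (.75,0) {$\gamma_2$};
\node at (4.1,1.7) {$C$};
\end{tikzpicture}
\caption{The dashed arcs cut $R$ into three systems with fewer circles. Chords are drawn in red.}
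\label{fig:cut}
\end{figure}

The two arcs cut $R$ into three rectangles. Two short arcs of $C$ cross the middle one, and we regard them as chords. Each of the three rectangles contains a system. In the left and middle ones, a chord with both ends on one wall would be an original chord with both ends on $W$ or both on $C$. In the right one, a chord with both ends on $\gamma_2$ could also come from a chord joining $W$ to $C$, but all of these lie between $p$ and $p'$.

The three systems have fewer circles. Straighten them and glue them from left to right. Then $C$ consists of two vertical and two horizontal segments, and all chords are horizontal.
\end{proof}

\begin{prop}\label{prop:rect}
An anti-parallel $B$-adequate link is the closure of a tangle given by the following circles and chords. A prescribed component is an upward vertical line $\ell$, the other components are rectangles, and all chords are horizontal.
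\end{prop}

\begin{proof}
Regard the circles and chords as lying in $S^2$, and remove a small disk around a point of the prescribed circle. What remains is a rectangle, divided by that circle into two systems with a common wall $\ell$. Straighten both and glue them along $\ell$.
\end{proof}

\section{Zero stability}\label{sec:stab}

Let $L$ be the diagram of Definition~\ref{dfn:link}, and put
\[
F(\bn)=q^{\,\sum_k n_k+\frac13\sum n_kn_l}\,J_{L,\bn},
\]
where the second sum has one term for each chord, joining $C_k$ and $C_l$. In other words, we use the normalized crossings $\tau$, and we multiply by $q$ for every strand of every cable.

\begin{prop}\label{prop:key}
We have $F(\bn)\in\cO$. If all colors but one are fixed, and the remaining color $a$ is at least $n$, then $F(\bn)$ modulo $q^{n+1}$ is independent of $a$.
\end{prop}

We first write $F(\bn)$ as a state sum. Apply Proposition~\ref{prop:rect}, with $\ell$ the component of color $a$. Cable the diagram and round the corners, so that every strand of a rectangle has one cup and one cap. Put the clasp of each rectangle on its upward side.

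A clasp slides along its cable and absorbs $\sigma$, so we may add full twists $\Delta^2$ to the cables of the rectangles wherever we like. We add those needed to apply Lemma~\ref{lem:braid} once at each chord ending on $\ell$, and to both cables in turn at each chord between two rectangles. The tangle is then composed of the following pieces, which we place at different heights. Their arrangement does not depend on $a$.
\begin{enumerate}
\item A cup or cap, multiplied by $v$. For spin $i$ its weight is $v^{3-i}$ on a clockwise rectangle and $v^{i-1}$ on a counterclockwise one.
\item A crossing $\sigma$ or a clasp, inside one vertical side of a rectangle.
\item A twist $T_1$ between strands of two rectangles.
\item A twist $T_a$ of $\ell$ with a downward strand on its right. This strand lies in the left side of its rectangle, so the rectangle is counterclockwise.
\item A twist $T_a$ of $\ell$ with a downward strand on its left. This strand lies in the right side of its rectangle, so the rectangle is clockwise.
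\end{enumerate}
The entries of all these pieces lie in $\cO$.

By (C2) the tangle acts on $V_a$ as a scalar, which we compute on $u_{(a,0,0)}$. A \emph{state} $s$ assigns a pair $(\alpha_2,\alpha_3)\in\bZ_{\geq0}^2$ to each segment of $\ell$ between pieces, with $(0,0)$ at the two ends, and a spin to each of the other arcs between pieces. At each piece it must obey the rule on spins from Section~\ref{sec:pre}; on $\ell$, we read the rule $\alpha'=\alpha-\epsilon_i+\epsilon_j$ in the last two coordinates. The set of states is finite and independent of $a$.

Call $d=\alpha_2+\alpha_3$ the \emph{depth} of a segment, and put $\alpha_1=a-d$. Let $w_a(s)\in\cO$ be the product of the entries of all pieces if all depths are at most $a$, and let $w_a(s)=0$ otherwise. Closing $\ell$ gives the factor $q^a[a+1][a+2]/[2]$, so
\begin{equation}\label{eq:sum}
F(\bn)=\frac{(1-q^{a+1})(1-q^{a+2})}{(1-q)(1-q^2)}\sum_s w_a(s).
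\end{equation}

For a state $s$ and a horizontal level between pieces, define
\[
h=d+\#\{\text{downward strands of spin $1$ on clockwise rectangles at this level}\}.
\]
Let $m(s)$ be the maximum of $h$ over all levels. It does not depend on $a$.

\begin{lem}\label{lem:cost}
If all depths in $s$ are at most $a$, then the product of its entries of types \textup{(1)--(4)} lies in $q^{m(s)}\cO$.
\end{lem}

\begin{proof}
We claim that a piece changes $h$ by at most $1$, and that a piece which changes $h$ is not of type (5) and has its entry in $v\cO$.

A piece of type (1) changes $h$ only if it is clockwise with spin $1$, and then its weight is $v^2$. A piece of type (2) permutes the spins in one side of a rectangle, so it preserves $h$. A piece of type (3) involves just one downward strand, and a piece of type (4) can affect $h$ only through $d$. In both cases $h$ changes by at most $1$, and only if $i\neq j$, when the entry lies in $v\cO$ by Lemma~\ref{lem:T}. At a piece of type (5), the depth rises by one exactly when the downward strand loses the spin $1$, and falls by one exactly when it gains that spin. So $h$ is preserved, and the claim holds.

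Since $h=0$ at the bottom and at the top, at least $2m(s)$ pieces change $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By~\eqref{eq:sum}, we have $F(\bn)\in\cO$, and it suffices to show for each state $s$ that $w_a(s)$ modulo $q^{n+1}$ is independent of $a\geq n$. Put $m=m(s)$. If $m>n$, then $w_a(s)\equiv0\pmod{q^{n+1}}$ by Lemma~\ref{lem:cost}. So assume $m\leq n$, and put $r=n+1-m\geq1$. All depths are then at most $a$. Only entries of types (4) and (5) depend on $a$. At such a piece, let $d,i$ be the depth and spin below it, and $d',j$ those above it.

\emph{Type \textup{(4)}.} The exponents $g_i,g_j$ in~\eqref{eq:T} do not involve $\alpha_1$ or $\alpha'_1$, so the entry depends on $a$ only if $j=1$. If $i\neq1$, the dependence is through the factor $1-q^{a-d'}$, and $a-d'\geq r$ because $d'=d-1<m$. If $i=1$, the entry is $1-q^{d+2}+q^{a+2}$, and $1-q^{d+2}$ is a unit of $\cO$. In both cases the entry is a constant, independent of $a$, times an element of $1+q^r\cO$. Hence the product of the entries of types (1)--(4) lies in $Q\cdot(1+q^r\cO)$ for some $Q$ independent of $a$. By Lemma~\ref{lem:cost}, $Q\in q^m\cO$.

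\emph{Type \textup{(5)}.} Put $\kappa=d+\delta_{i1}=d'+\delta_{j1}$. Then $\kappa\leq m$, so $y=v^{a+1-\kappa}$ lies in $v^r\cO$. If $i\neq1$, then $g_i(\alpha)\geq\alpha_1+1=a+1-\kappa$, and likewise for $j$. So~\eqref{eq:T} shows that the entry
\begin{itemize}
\item equals $q^{\alpha_1}=y^2$ if $i=j=1$,
\item lies in $y\cO$ if exactly one of $i,j$ is $1$,
\item lies in $\delta_{ij}+y^2\cO$ if neither is $1$.
\end{itemize}
The second case occurs an even number of times. To see this, count the strands of spin $1$ to the left of $\ell$, upward ones positively and downward ones negatively. The count is $0$ at the bottom and at the top. It changes by $\pm1$ at the pieces in the second case, and nowhere else.

Consequently, modulo $q^r$, the product of the entries of type (5) is $1$ if $i=j\neq1$ at all of them, and is $0$ otherwise. So $w_a(s)$ is congruent to $Q$ or to $0$, respectively, modulo $q^{m+r}=q^{n+1}$. The alternative depends only on $s$.
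\end{proof}

\begin{eg}
Take the Hopf link with colors $a$ and $1$. There is one state for each spin $1,2,3$ of the rectangle. If the rectangle lies to the left of $\ell$, their weights are $q^{a+2}$, $q$, $1$. If it lies to the right, they are $1-q^2+q^{a+2}$, $q$, $q^2$. Both sums equal $1+q+q^{a+2}$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We first check that $F(\bn)$ has only integral exponents. By~\eqref{eq:skein}, the values of link diagrams, multiplied by $q^{-4w/3}$ for writhe $w$, satisfy $q^2Y_+-q^{-1}Y_-=(q-1)Y_0$ and are powers of $[3]$ on unlinks. So a diagram of writhe $w$ has its value in $q^{4w/3}\bZ[q^{\pm1}]$. Expand the clasps by~\eqref{eq:clasp}. Then each $\sigma$ contributes $q^{1/3-4/3}=q^{-1}$, and each $\tau$ contributes $q^{1/6+4/3}=q^{3/2}$. The number of $\tau$'s is even, so $F(\bn)\in\bZ((q))\cap\cO=\bZ[[q]]$.

Proposition~\ref{prop:key} now shows that increasing $n_k$ changes $F(\bn)$ by an element of $q^{n_k+1}\bZ[[q]]$. Since $F(0,\dots,0)=1$, it follows that $F(\bn)\in1+q\bZ[[q]]$ for all $\bn$. Therefore $\hat J_{L,\bn}=F(\bn)$.
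\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Raise the colors from $n$ to $n+1$ one at a time. By Theorem~\ref{thm:multi},
\[
\hat J_{L,n+1}-\hat J_{L,n}\in q^{n+1}\bZ[[q]].
\]
So $\hat J_{L,n}$ converges to some $\Phi_L\in\bZ[[q]]$, and $\Phi_L-\hat J_{L,n}\in q^{n+1}\bZ[[q]]$ for every $n$.
\end{proof}

\appendix
\section{The matrix of $T_a$}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
The case $a=0$ is trivial. Let $a\geq1$, and let the downward strand be on the right. Write $E$ for a cap followed by a cup on two anti-parallel strands. Applying~\eqref{eq:skein} to one crossing of $\tau^2$ and removing a curl gives
\[
\tau^2=1+(v-v^{-1})\,q^{1/6}q^{4/3}E=1-q(1-q)E .
\]
Use this $a$ times, from the middle outward, in $T_a=\tau_a\cdots\tau_2\tau_1^2\tau_2\cdots\tau_a$. We get
\[
T_a=1-q(1-q)\sum_{k=1}^a\tau_a\cdots\tau_{k+1}E_k\tau_{k+1}\cdots\tau_a .
\]
In the $k$th term, slide the cap and the cup to the right end. The term becomes $E_a$ between two braids on the upward strands, with $2(a-k)$ positive crossings in total. Each of these crossings is $q^{1/6}X_+=v\sigma^{-1}$, so $P_a$ absorbs it with the factor $v$. Summing the factors $q^{a-k}$, we obtain
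\begin{equation}\label{eq:encircle}
T_a=1-q(1-q^a)\,P_aE_a\qquad\text{on }V_a\otimes V^* .
\end{equation}

It remains to evaluate $P_a$. Let $e_w=e_{w_1}\otimes\dots\otimes e_{w_a}$ be a term of $u_\alpha$. The relation $P_a\sigma_k=P_a$ shows that $v^{-\inv(w)}P_ae_w$ depends only on $\alpha$. Since $P_au_\alpha=u_\alpha$, we find
\[
P_ae_w=\frac{v^{\inv(w)}}{M_\alpha}\,u_\alpha,\qquad
M_\alpha=\sum_wq^{\inv(w)}=\frac{(q)_a}{(q)_{\alpha_1}(q)_{\alpha_2}(q)_{\alpha_3}},
\]
where $(q)_k=(1-q)\cdots(1-q^k)$ and the last equality is MacMahon's formula for the $q$-multinomial coefficient. Write $\alpha_{>i}=\sum_{k>i}\alpha_k$. Splitting off the last letter of a word gives
\[
u_\alpha=\sum_{i:\,\alpha_i>0}v^{\alpha_{>i}}\,u_{\alpha-\epsilon_i}\otimes e_i,\qquad
P_a(u_{\alpha'-\epsilon_j}\otimes e_j)=v^{\alpha'_{>j}}\,\frac{1-q^{\alpha'_j}}{1-q^a}\,u_{\alpha'} .
\]
The cap and the cup of $E_a$ are clockwise, so they contribute $v^{2-i}v^{2-j}$. If $\alpha_i>0$ and $\alpha'=\alpha-\epsilon_i+\epsilon_j$, the entry of $q(1-q^a)P_aE_a$ is therefore
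\[
v^{\alpha_{>i}+3-i}\;v^{\alpha'_{>j}+3-j}\,(1-q^{\alpha'_j}),
\]
which proves~\eqref{eq:T}. If $\alpha_i=0$, then $E_a$ kills $u_\alpha\otimes e_i^*$. Only $j=i$ is possible in this case, and~\eqref{eq:T} correctly gives $1$.

If the downward strand is on the left, the same argument gives~\eqref{eq:encircle} with the cap and the cup at the left end. They are now counterclockwise, and we split off the first letter of a word. This replaces $\alpha_{>i}+3-i$ by $\sum_{k<i}\alpha_k+i-1$, as required.

Finally, $g_i\geq0$, with equality for only one value of $i$. This gives the last assertion.
\end{proof}

\end{document}
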